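# Non-contact interactions, gauge invariance and the suppression of the quark loop in the muon $g-2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the dressed quark loop in hadronic light-by-light scattering analytically and gauge invariantly. For a momentum dependent propagator and transverse quark-photon vertex, we construct multi-photon vertices that reduce the loop exactly to a contact loop with the on-shell form factor, plus a term known in closed form. For every regular gauge-invariant choice of these vertices, the suppression by vector meson dominance starts with a universal double logarithm, with coefficient $9/4$. The relative quark momentum enters first in the single logarithm, through a sum rule that we evaluate. The suppression found in the extended Nambu–Jona-Lasinio model is therefore not specific to a contact interaction.

## 1. Introduction

Hadronic light-by-light scattering (HLBL) is one of the two QCD effects that limit the Standard Model prediction of $a_\mu$. The phenomenological and lattice averages are now $103.3(8.8)\times10^{-11}$ and $122.5(9.0)\times10^{-11}$ [1]. In quark-level calculations the most disputed part is the quark loop.

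In the extended Nambu–Jona-Lasinio (ENJL) model this loop is strongly suppressed by vector meson dominance (VMD) [2,3]. Williams, Fischer and Goecke [4,5] studied it with Dyson-Schwinger equations (DSEs). Their result rose from $43\times10^{-11}$ to $103\times10^{-11}$ when the transverse vertex was damped in the relative quark momentum, and they attributed the suppression to the contact interaction. They also argued that a running mass acts like a constant mass of about 200 MeV.

Their loop is not gauge invariant, although the violation has been argued to be small [6]. Gauge-invariant loops have since been computed numerically in the nonlocal chiral quark model, without [7] and with [8] vector mesons. These also come out large, but they refer to one model, whose vector coupling is about a tenth of its scalar coupling [9]. We know of no result that isolates the effect of the range of the interaction for general dressing functions.

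Here we give two such results. Section 2 contains an exact evaluation, for an explicit choice of the multi-photon vertices. Section 3 determines the leading terms that are common to all regular choices.

We consider one flavour of charge $e_q$. Let $a[m;F]$ be the contribution of a loop with constant mass $m$ and a factor $F(Q^2)$ on each internal photon. At leading order in $m_\mu^2$ [10],

$$a[m;1]=\mathcal N\,\frac{c}{m^2},\qquad \mathcal N=\Big(\frac\alpha\pi\Big)^3N_c\,e_q^4\,m_\mu^2,\qquad c=\tfrac32\zeta(3)-\tfrac{19}{16}. \tag{1}$$

## 2. The gauge-invariant quark loop

We work in Euclidean space with dimensional regularisation, and write $\hat k=\gamma\cdot k$ and $k_\pm=k\pm Q/2$. The inverse propagator is

$$S^{-1}(k)=i\hat kA(k^2)+B(k^2)\equiv G(i\hat k),\qquad A=1/Z_f,\quad B=M/Z_f. \tag{2}$$

The vertex $\Gamma_\mu$ obeys the Ward-Takahashi identity (WTI). Its leading transverse part is $-\tau(k^2,Q^2)\gamma^T_\mu$. The form studied in Ref. [4] is

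$$\tau=f(k^2)\,h(Q^2),\qquad h=\frac{Q^2}{Q^2+M_V^2},\qquad f=\frac{\omega^4}{\omega^4+k^4}, \tag{3}$$

with $\omega=0.66$ GeV. The ENJL vertex has $f=1$.

### 2.1 Completions

Absorb the charge into the photon field $\mathcal A_\mu$ and put $\mathcal D=\gamma_\mu(\partial_\mu+i\mathcal A_\mu)$. A *completion* of $(S,\Gamma)$ is a power series

$$D[\mathcal A]=S^{-1}+i\Gamma_\mu\mathcal A_\mu+\dots,\qquad D[\mathcal A+\partial\theta]=e^{-i\theta}D[\mathcal A]\,e^{i\theta}.$$

The quartic term of $-N_c\,\mathrm{Tr}\ln D$ is a transverse HLBL tensor. It consists of the box with four dressed vertices and of loops with multi-photon vertices.

Our tool is a field redefinition, as in the treatment of off-shell form factors in Ref. [11]. Let $D_0$ be a completion of $(S,\Gamma_0)$, and suppose that

$$i(\Gamma-\Gamma_0)_\mu=u^L_\mu\,S^{-1}(k_-)+S^{-1}(k_+)\,u^R_\mu,\qquad Q\cdot u^{L,R}=0. \tag{4}$$

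Then $(S,\Gamma)$ has a completion with the same HLBL tensor as $D_0$. To see this, attach a straight Wilson line to each $u$:

$$U(x,y)=e^{-i\int_y^x\mathcal A\cdot dz}\int_{k,Q}e^{ik\cdot(x-y)+iQ\cdot(x+y)/2}\,u_\mu(k,Q)\,\mathcal A_\mu(Q). \tag{5}$$

The integral is gauge invariant, so $U$ is covariant. By Eq. (4), $D=e^{U^L}D_0\,e^{U^R}$ is a completion of $(S,\Gamma)$, and

$$\mathrm{Tr}\ln D=\mathrm{Tr}\ln D_0+\mathrm{Tr}\,U^L+\mathrm{Tr}\,U^R. \tag{6}$$

The Wilson line equals one at $x=y$. The last two terms are thus linear in $\mathcal A$ and have no quartic part.

### 2.2 The quark propagator

The operator $G(\mathcal D)$ is a completion, of the kind used in the gauge technique [12] and in nonlocal quark models [13]. Its vertex is

$$\Gamma^G_\mu=\Sigma_A\gamma_\mu+\tfrac12\Delta_A\big(\hat k_+R_\mu+R_\mu\hat k_-\big)-i\Delta_BR_\mu,\qquad R_\mu=2k_\mu+\tfrac12[\hat Q,\gamma_\mu]. \tag{7}$$

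Here $\Sigma$ and $\Delta$ are the mean and the difference quotient between $k_+^2$ and $k_-^2$. Dropping the commutator in $R_\mu$ gives the Ball-Chiu vertex [14], so the two differ only by transverse terms.

Traces of odd powers of $\mathcal D$ vanish. Hence

$$\mathrm{Tr}\ln G(\mathcal D)=\tfrac12\mathrm{Tr}\,\Phi(-\mathcal D^2),\qquad \Phi(s)=\ln\big[sA^2(s)+B^2(s)\big].$$

Assume that $\Phi'$ is analytic and $O(1/s)$ in a sector around the positive axis, with the origin in its interior. Cauchy's formula on the boundary gives

$$\Phi'(s)=\int\frac{d\rho(m^2)}{s+m^2},\qquad d\rho=-\frac{\Phi'(\zeta)\,d\zeta}{2\pi i},\quad m^2=-\zeta. \tag{8}$$

Up to a constant, $\Phi(s)$ is then a superposition of the functions $\ln(s+m^2)$, each of which generates a free loop. These loops are analytic on the contour, since their Feynman denominators are $m^2$ plus a non-negative term. Therefore

$$a_G=\int d\rho(m^2)\,a[m;1]. \tag{9}$$

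At leading order in $m_\mu^2$, Eqs. (1) and (8) give

$$a_G=\mathcal Nc\,\Phi'(0)=\mathcal Nc\left[\frac1{M^2}+\frac{2M'}{M}-\frac{2Z_f'}{Z_f}\right]_{k^2=0}. \tag{10}$$

No average of the running mass appears, and a falling mass function *lowers* the result. An effective mass of 200 MeV would require $\Phi'(0)=25\ \mathrm{GeV}^{-2}$. The value $M(0)=0.477$ GeV of Ref. [5] gives $4.4\ \mathrm{GeV}^{-2}$ for the first term.

The same method solves one rainbow-ladder model completely, with the quark-antiquark T-matrix included. For a kernel proportional to $\delta^4(k)\,(g_S\,1\otimes1+g_P\,\gamma_5\otimes\gamma_5)$, the gap equation in a background field is

$$S^{-1}=\mathcal D+m_0+g_SS+g_P\gamma_5S\gamma_5.$$

For $g_P=3g_S$ the vacuum solution is the Munczek-Nemirovsky propagator [15]. Since $\gamma_5\mathcal D\gamma_5=-\mathcal D$, the solution in any background is $S=G(\mathcal D)^{-1}=-\mathcal D\sigma_V+\sigma_S$, with $\sigma_{V,S}$ evaluated at $-\mathcal D^2$. The full current follows from

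$$\mathrm{Tr}(S\,\delta\mathcal D)=\tfrac12\mathrm{Tr}\big[\sigma_V\,\delta(-\mathcal D^2)\big].$$

This is the previous calculation with $\sigma_V$ in place of $\Phi'$. Under the same analyticity assumption, the sum of the loop and all ladder exchanges is

$$a=\mathcal Nc\,Z_f(0)/M^2(0). \tag{11}$$

For $Z_f(0)<1$ the effective mass exceeds $M(0)$. This kernel has no Goldstone pion, so it serves only as a test of the mean-value argument.

### 2.3 The quark-photon vertex

Let $\mathcal D_F$ be $\mathcal D$ with the transverse part of the photon field multiplied by $F(Q^2)$. Here $F$ is smooth and bounded, with $F(0)=1$. This operator is still covariant. Because the free HLBL tensor is transverse, the loop of $\mathcal D_F+m$ gives $a[m;F]$.

We first show that the spacelike vertex does not determine the suppression. Take any $\Gamma$ obeying the WTI and any $F$, and set $D_0=G(\mathcal D_F)$. Equation (4) is solved by

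$$u^L=\tfrac i2(\Gamma-\Gamma_0)\,S(k_-),\qquad u^R=\tfrac i2\,S(k_+)\,(\Gamma-\Gamma_0), \tag{12}$$

which are smooth at all Euclidean momenta. The result is $\int d\rho\,a[m;F]$. Thus the same propagator and vertex, for any $f$, admit one completion with no suppression and another with the full ENJL factors.

The functions (12) generally contain the quark pole, which an irreducible vertex should not. We call a completion *regular* if its vertices are free of that pole, and we now construct one.

Suppose that $G(z)=(z+M_q)E^2(z)$, with $M_q>0$ the pole mass. Let $E$ be analytic and non-zero on a domain containing the imaginary axis and $\pm M_q$. Take

$$\Gamma_\mu=\Gamma^G_\mu-\tau\gamma^T_\mu,\qquad D_0=E(\mathcal D)\,(\mathcal D_F+M_q)\,E(\mathcal D).$$

The vertex of $D_0$ is $\Gamma^G_\mu+(F-1)E(i\hat k_+)\gamma_\mu^TE(i\hat k_-)$. On the mass shell the relative momentum is $k_0^2=-M_q^2-Q^2/4$. We assume that $\tau$ is analytic there, as it is in Eq. (3), and choose

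$$F(Q^2)=1-\frac{\tau_0}{E^2(-M_q)},\qquad \tau_0=\tau(k_0^2,Q^2). \tag{13}$$

Then

$$(\Gamma-\Gamma_0)_\mu=-(\tau-\tau_0)\gamma^T_\mu+\tau_0\left[\frac{E(i\hat k_+)\,\gamma^T_\mu\,E(i\hat k_-)}{E^2(-M_q)}-\gamma^T_\mu\right]. \tag{14}$$

The first term is divisible by

$$k^2-k_0^2=\tfrac12(k_+^2+M_q^2)+\tfrac12(k_-^2+M_q^2).$$

In the second term, $E(z)-E(-M_q)$ is divisible by $z+M_q$. So Eq. (14) is a sum of terms with a factor $i\hat k_++M_q$ on the left or $i\hat k_-+M_q$ on the right. These factors equal $S^{-1}/E^2$, and Eq. (4) holds with pole-free $u^{L,R}$. No other $F$ allows this, since pole-free $u^{L,R}$ make Eq. (4) vanish between on-shell spinors.

The determinant of $D_0$ factorises, and we obtain

$$\boxed{\;a=a[M_q;F]+a_G-a[M_q;1]\;} \tag{15}$$

with $F$ from Eq. (13) and $a_G$ from Eq. (9). This holds at all values of the masses and of $\omega$. The first term is the quark analogue of the dispersive pion box [16].

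For a constant mass and the vertex (3), only that term remains:

$$a=a[M_q;F],\qquad F(Q^2)=1-\frac{Q^2}{Q^2+M_V^2}\;\frac{\omega^4}{\omega^4+(M_q^2+Q^2/4)^2}. \tag{16}$$

Since $|1-F|\le\omega^4/M_q^4$, the suppression disappears for $\omega\ll M_q$.

Damping in the relative momentum need not weaken the suppression at all. Replace $f(k^2)$ by $f(k^2+Q^2/4)/f(-M_q^2)$. Its on-shell value is one, so Eq. (15) returns *exactly* the contact result. Yet for $M_q=0.3$ GeV and $\omega=0.66$ GeV this vertex nowhere exceeds (3) by more than 4.3% at Euclidean momenta.

## 3. Comparison: contact vs. non-contact

Different regular completions give different results. We now find what they have in common when $m_\mu\ll M_q\ll\Lambda$, where $\Lambda\sim M_V\sim\omega$. We make three assumptions:

- the vertices of $D$ have Taylor expansions for momenta below $\Lambda$;
- their chirality-flipping terms are proportional to $M_q$;
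- the integral for $a_\mu$ converges in the ultraviolet.

We keep the order $m_\mu^2/\Lambda^2$. The method is that used for the double logarithm of the pion pole [17].

Below $\Lambda$ the theory is QED with a pointlike quark and local gauge-invariant operators. Let $\mathcal F$ be the field strength. After using the quark equation of motion, the dimension-six operators that contribute to HLBL are

$$O_r=\partial_\nu\mathcal F_{\nu\mu}\,\bar q\gamma_\mu q,\qquad O_\sigma=M_q\,\bar q\,\sigma\!\cdot\!\mathcal F\,q,$$

$$O_A=(\bar\mu\gamma^\lambda\gamma_5\mu)(\bar q\gamma_\lambda\gamma_5q),\qquad O_D=m_\mu\,\bar\mu\,\sigma\!\cdot\!\mathcal F\,\mu.$$

Counting mass factors, operators with four photons or with two photons and a fermion pair start at dimension eight. So do the scalar and tensor semileptonic operators. Two-photon exchange generates no vector-vector operator, by charge conjugation. Gauge invariance is essential to this list: without it, a hard quark loop can leave terms such as $\mathcal A^2\mathcal A_\mu\partial_\nu\mathcal F_{\nu\mu}$.

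The operator $O_\sigma$ gives no logarithm, because closing the quark loop costs a second factor of $M_q$. All logarithms therefore come from the mixings $O_r\to O_A$ at one loop, $O_A\to O_D$ at two loops, and $O_r\to O_D$ at three loops.

The coefficient of $O_r$ is fixed by the slope $r$ of the on-shell Dirac form factor, $F=1-rQ^2+\dots$, at $M_q\to0$. The coefficient of $O_A$ comes from the region of Ref. [18], in which two photons are hard. It involves the forward Compton amplitude of a massless quark at zero quark momentum. Chirality, parity and crossing allow only one structure:

$$T_{\mu\nu}\propto C(Q^2)\,\frac{\gamma_\mu\hat Q\gamma_\nu-\gamma_\nu\hat Q\gamma_\mu}{Q^2}. \tag{17}$$

We normalise $C=1$ for a pointlike quark. Only $O_r$ corrects this at dimension six, so $C=1-2rQ^2+O(Q^4)$.

The numerator in Eq. (17) is $\pm2\epsilon_{\mu\nu\rho\sigma}Q_\rho\gamma_\sigma\gamma_5$. Contracting it with the same structure on the muon line and averaging over angles gives $6Q^2O_A$. The symmetry factor is $\frac12$ and the measure is $Q^2dQ^2/16\pi^2$. The Minkowski Lagrangian at the scale $\nu\ll\Lambda$ thus contains $g_AO_A$, with

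$$g_A(\nu)=3\alpha^2e_q^2\int_{\nu^2}^\infty\frac{dQ^2}{Q^4}\,(C-1)=3\alpha^2e_q^2\Big[J-2r\ln\frac{\Lambda^2}{\nu^2}\Big], \tag{18}$$

$$J=\int_0^\infty\frac{dQ^2}{Q^4}\Big[C(Q^2)-1+2rQ^2\,\theta(\Lambda^2-Q^2)\Big]. \tag{19}$$

The two-loop mixing is known from the electroweak triangle diagrams. A fermion with weak isospin $I_3$ has $g_A=G_\mu I_3/\sqrt2$. According to Eqs. (17)–(20) of Ref. [19], it contributes

$$\frac\alpha\pi\,\frac{G_\mu m_\mu^2}{8\sqrt2\,\pi^2}\;6I_3N_ce_q^2$$

per unit of $\ln\nu^2$ between its mass and $m_Z$. Hence

$$da=\frac{3}{4\pi^2}\,\frac\alpha\pi\,N_ce_q^2\,m_\mu^2\;g_A(\nu)\,d\ln\nu^2. \tag{20}$$

Integrating from $M_q$ to $\Lambda$, with $L=\ln(\Lambda^2/M_q^2)$, we find

$$\boxed{\;\frac a{\mathcal N}=\frac c{M_q^2}-\frac94\,r\,L^2+\Big(\frac94J+b\,r\Big)L+O(\Lambda^{-2})\;} \tag{21}$$

The number $b$ collects the three-loop mixing, the scheme constant in Eq. (18) and the threshold matrix element of $O_A$. All three belong to the low-energy theory, so $b$ is the same for every model. We have not computed it, and it cancels between models with equal $r$.

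The double logarithm depends only on the charge radius of the quark. The range of the interaction and the choice of completion enter the logarithms only through $r$ and $J$. The running of the mass affects neither, since both are evaluated at $M_q=0$.

We now apply this to the vertex (3) with a constant mass. The completion of Section 2.3 has $C=F^2=[1-f(-Q^2/4)h]^2$. The usual alternative is to attach a Wilson line directly to the transverse vertex [20]. Its two-photon vertex contains a single $\gamma$-matrix and no $\epsilon$-tensor, so it does not contribute to Eq. (17). The Born terms have $k=Q/2$ and give $C=[1-f(Q^2/4)h]^2$. Since $f$ is even, the two completions agree in both logarithms.

In both cases $r=1/M_V^2$, as for the contact vertex. Setting $\Lambda=M_V$, Eq. (19) gives $M_V^2J=1+\delta$, where

$$\delta=M_V^2\int_0^\infty\frac{dQ^2}{Q^4}\Big[(1-fh)^2-(1-h)^2\Big],\qquad f=f(Q^2/4).$$

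The integrand is rational. With $t=M_V^2/4\omega^2$, partial fractions give

$$\delta=\frac{t}{(1+t^2)^3}\Big[\frac\pi4(1+14t^2+5t^4)+2t(t^4+2t^2-1)\ln t-t(1+t^2)(3+t^2)\Big]. \tag{22}$$

Consequently

$$a_{\text{non-contact}}-a_{\text{contact}}=\frac{9\,\mathcal N}{4M_V^2}\,\big[\delta\,L+O(1)\big]. \tag{23}$$

The shift is positive, as found in Ref. [4], but it has one logarithm fewer than the suppression. For $M_V=0.77$ GeV and $\omega=0.66$ GeV we have $\delta=0.36$. To the accuracy of Eq. (21), the whole effect of the relative momentum is the replacement $L\to L-0.18$. Table 1 compares the two vertices.

| | Contact vertex | Vertex (3) |
|---|---|---|
| $F$ at $Q=0.5$ GeV | 0.70 | 0.74 |
| $F$ at $Q=1$ GeV | 0.37 | 0.61 |
| $F$ at $Q=2$ GeV | 0.13 | 0.88 |
| $M_V^2\,r$ | 1 | 1 |
| $M_V^2\,J$ | 1 | 1.36 |

*Table 1. The form factor (16) for $M_q=0.3$ GeV, and the coefficients in Eq. (21).*

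The coefficient $9/4$ can be checked against four-loop QED. Consider the terms $(\alpha/\pi)^4m_e^2/m_\tau^2$ in the electron $g-2$, with $L=\ln(m_\tau^2/m_\mu^2)$. Three classes of diagrams give double logarithms.

1. A $\tau$ bubble on a photon of the muon light-by-light loop amounts to $r=-\alpha/(15\pi m_\tau^2)$. Equation (21) predicts $\frac3{20}L^2$.
2. The three-loop term $-\frac{23}{270}L$ [21] can be dressed by a muon bubble in three positions, each giving a factor $L/6$. For its charge-radius part $-L/135$ the second photon is soft, and one position drops out. This class gives $(-\frac{23}{540}+\frac1{810})L^2$.
3. A $\tau$ bubble inside a muon bubble gives $\frac12(L/3)^2/45=\frac1{810}L^2$, after a Fierz transformation.

The sum is $\frac{89}{810}L^2$, in agreement with Eq. (10) of Ref. [22].

## 4. Conclusions

We have evaluated the dressed quark loop with electromagnetic gauge invariance restored. For the propagator, Eqs. (10) and (11) show that a running mass need not act as a lighter constant mass. In every completion covered by Section 3, the leading term is set by the pole mass.

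For the vertex, Eq. (15) reduces a non-contact loop exactly to a contact loop with the on-shell form factor. Equation (21) shows that the leading VMD suppression is fixed by the quark charge radius, whatever the range of the interaction. The relative momentum dependence weakens the suppression at the next logarithmic order, by the amount (22). In the completion (16) it removes the suppression when $\omega\ll M_q$.

These results do not give a new Standard Model value of $a_\mu$. Equation (15) is exact, but it refers to one completion and leaves out meson exchange. Equation (21) is universal, but $L\approx1.9$ at physical masses, so the non-logarithmic terms matter there.

They do show that the near absence of suppression reported in Refs. [4,5] does not follow from the propagator and vertex alone. The same input has gauge-invariant completions with and without the suppression. The box diagram by itself therefore gives no reason to raise the HLBL estimate, and a DSE prediction requires the T-matrix diagram as well.
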